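\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\SL}{\mathscr{L}}
\newcommand{\SLH}{\widehat{\mathscr{L}}}
\newcommand{\STH}{\widehat{\mathscr{T}}}
\newcommand{\bs}{\mathbin{\natural}}

\begin{document}

\title[Stein homology cobordisms to fillable manifolds]{Every Contact 3-Manifold is Stein Homology Cobordant to a Stein Fillable One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every closed contact 3-manifold, tight or overtwisted, is the concave end of a homotopically trivial Stein cobordism whose convex end is Stein fillable. One 1-handle and one 2-handle suffice. They can be attached away from a submanifold $N$ with connected complement precisely when $N$ embeds in some Stein fillable manifold. As a corollary, every null-homologous Legendrian knot is carried by such a cobordism to a knot with nonvanishing invariant $\SLH$, even if its complement is overtwisted or has Giroux torsion. The proofs rest on a product of three Dehn twists which dominates the whole mapping class group of a subsurface.
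\end{abstract}

\maketitle

\section{Introduction}

In \cite{V}, Vela--Vick proves that the binding of an open book has nonvanishing transverse invariant, whatever the ambient contact structure. He also proves that the Legendrian invariant of \cite{LOSS} vanishes once the knot complement contains a piece with zero sutured contact class, such as an overtwisted ball or a layer of Giroux torsion. These pieces obstruct Stein fillings too. In this paper we ask how much of a contact manifold must be changed to remove every obstruction to a filling, and whether any obstruction that is not local survives the change.

Etnyre and Honda \cite{EH} showed that every contact 3-manifold has a Stein cobordism to a Stein fillable one. Their cobordism uses many 2-handles, and so has large second homology. At the other extreme are the Stein homology cobordisms, which are very constrained. Daemi, Lidman, Vela--Vick and Wong \cite{DLVW} show, for instance, that the Floer homology of the concave end is then a summand of that of the convex end. Our main result says that these constraints do not stand in the way of a filling. Contact manifolds are closed, connected and cooriented unless we say otherwise.

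\begin{theorem}\label{thm:main}
For every contact 3-manifold $(Y,\xi)$, there is a Stein cobordism $X$ from $(Y,\xi)$ to a Stein fillable contact manifold $(Y',\xi')$ such that:
\begin{enumerate}
\item $X$ consists of one 1-handle and one 2-handle;
\item the inclusion $Y\to X$ is a homotopy equivalence;
\item $X\cup_{Y'}-X$ is diffeomorphic to $Y\times[0,1]$.
\end{enumerate}
Moreover, $(Y',\xi')$ has Stein fillings of arbitrarily large Euler characteristic.
\end{theorem}

We call a Stein cobordism satisfying (1)--(3) a \emph{Mazur cobordism}. By duality, it is an integral homology cobordism.

\begin{remark}
The closest earlier result known to us is smooth. Mukherjee \cite{Mu} constructs an invertible homology cobordism, with one pair of handles, from any oriented 3-manifold to one which bounds a Stein domain; see also Akbulut and Matveyev \cite{AM}. No contact structure on $Y$ is prescribed there. In Theorem~\ref{thm:main}, $\xi$ is arbitrary and the cobordism is itself Stein.
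\end{remark}

A submanifold $N\subset Y$ which misses the handles reappears in $Y'$, along with any obstruction it carries. Nothing else survives.

\begin{theorem}\label{thm:relative}
Let $N\subset (Y,\xi)$ be a compact submanifold with convex boundary whose complement is nonempty and connected. The following are equivalent:
\begin{enumerate}
\item $(N,\xi|_N)$ embeds in some Stein fillable contact 3-manifold;
\item there is a Mazur cobordism from $(Y,\xi)$ to a Stein fillable contact manifold whose handles are attached away from $N$.
\end{enumerate}
\end{theorem}

The nonvanishing that holds for bindings can also be arranged for any knot.

\begin{corollary}\label{cor:links}
Let $L\subset(Y,\xi)$ be a Legendrian link. The handles in Theorem~\ref{thm:main} can be attached away from $L$ so that the resulting link $L'\subset Y'$ bounds disjoint Lagrangian disks in a Stein filling of $Y'$. If $L$ is a null-homologous knot, then so is $L'$, and $\SLH(L')\neq0$ for both orientations.
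\end{corollary}

\begin{remark}
Passing to Legendrian approximations gives the same nonvanishing for the transverse invariant $\STH$. Note that $L$ and $L'$ cobound a Lagrangian cylinder in $X$, while $\SL(L)=0$ whenever $Y-L$ has Giroux torsion \cite{V}.
\end{remark}

All of this follows from the fact that one Legendrian surgery, in a homotopy class of our choosing, can do the work of any number of them. Write $Y(J)$ for the result of Legendrian surgery on a link $J$.

\begin{theorem}\label{thm:one}
Let $U\subset (Y,\xi)$ be a connected open set, and let $J\subset U$ be a Legendrian link. Every free homotopy class of loops in $U$ contains a Legendrian knot $K$ such that $Y(K)$ is obtained from $Y(J)$ by Legendrian surgery on a link. For this fixed $K$, the latter link can be taken to have arbitrarily many components.
\end{theorem}

Combined with \cite{EH}, this shows that every free homotopy class in every contact 3-manifold contains a Legendrian knot with Stein fillable surgery.

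\begin{remark}
These results change the underlying manifold. They do not settle which 3-manifolds carry tight or fillable contact structures, nor do they give a way to recognize fillability from an open book.
\end{remark}

Section~\ref{sec:background} collects the facts we need about surgery, mapping class groups and Legendrian invariants. We prove Theorem~\ref{thm:one} in Section~\ref{sec:one}, and deduce the other results in Section~\ref{sec:cobordisms}.

\section{Background}\label{sec:background}

\subsection{Contact surgery and open books}\label{sub:contact}

Attaching Weinstein 1- and 2-handles to $Y\times[0,1]$ produces a Stein cobordism. The convex end changes by connected sums and Legendrian surgeries, and both operations preserve Stein fillability \cite{CE}. We write $Y^\Lambda$ for contact $(+1)$-surgery on a Legendrian link $\Lambda$. Legendrian surgery on the cores of the surgery tori in $Y^\Lambda$ returns $Y$ \cite{DG}. The cocores of the corresponding handles are Lagrangian disks bounded by $\Lambda$; compare \cite{CET}.

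We use the following standard facts about open books; see \cite{Gi,Et}. Here $t_c$ is the right-handed Dehn twist about $c$, and maps are composed from right to left.
\begin{enumerate}
\item The ribbon of a Legendrian graph in $(Y,\xi)$ is a subsurface of a page of a compatible open book, and shares a boundary arc with that page.
\item A \emph{positive stabilization} adds a band to the page and composes the monodromy with $t_c$, where $c$ runs once over the band. It preserves the contact manifold. Boundary connected sum of open books corresponds to contact connected sum.
\item A nonseparating curve $c$ on a page can be Legendrian realized, and Legendrian surgery on it composes the monodromy with $t_c$. If $c$ is nonseparating in a ribbon contained in the page, then the realization can be done in a neighborhood of that ribbon.
\item If the monodromy is a product of right-handed twists about nonseparating curves, then the contact manifold is Stein fillable \cite{LP,AO}.
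\end{enumerate}

\subsection{An order on the mapping class group}

Let $S$ be a compact, connected, oriented surface, and let $\Mod(S)$ be its mapping class group relative to the boundary. Write $f\le g$ if $gf^{-1}$ is a product, possibly empty, of right-handed twists about nonseparating curves. Such products are closed under conjugation. Hence $\le$ is transitive and invariant under multiplication on either side, and inequalities can be multiplied. An inequality on a connected subsurface remains true on $S$.

Let $\Delta_S$ be the product of the twists about the boundary components of $S$. It is central. Suppose that $S$ is a neighborhood of a chain $c_1,\dots,c_k$, meaning that consecutive curves meet once and the others are disjoint. The chain relation \cite[Proposition 4.12]{FM} reads
\[
\Delta_S=(t_{c_1}\cdots t_{c_k})^{2k+2}\quad(k\text{ even}),\qquad
\Delta_S=(t_{c_1}\cdots t_{c_k})^{k+1}\quad(k\text{ odd}).
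\]
The next two lemmas are well known.

\begin{lemma}\label{lem:cofinal}
Let $S$ have genus at least two and one or two boundary components. Then $\Delta_S\ge1$, and each $f\in\Mod(S)$ satisfies $\Delta_S^{-m}\le f\le\Delta_S^m$ for some $m\ge1$.
\end{lemma}

\begin{proof}
The chain relation gives $\Delta_S\ge t_{c_1}\ge 1$. Conjugating, we get $\Delta_S^{-1}\le t_c^{\pm1}\le\Delta_S$ for every nonseparating $c$. These twists generate $\Mod(S)$ \cite[Corollary 4.16]{FM}.
\end{proof}

\begin{lemma}[compare \cite{EH}]\label{lem:EH}
Every contact 3-manifold $Y$ contains a Legendrian link $J$ for which $Y(J)$ is Stein fillable.
\end{lemma}

\begin{proof}
Take a compatible open book $(S,\phi)$ with connected binding and genus at least two. For large $m$ we have both $\Delta_S^m\phi\ge\phi$ and $\Delta_S^m\phi\ge1$.
\end{proof}

\subsection{The Legendrian invariant}

We work over $\mathbb Z/2$, and need only the following known consequence of the work of Stipsicz and V\'ertesi.

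\begin{lemma}\label{lem:LOSS}
Let $L\subset Y$ be a null-homologous Legendrian knot. If $Y^L$ is Stein fillable, then $\SLH(L)\ne0$ for both orientations of $L$.
\end{lemma}

\begin{proof}
Remove a standard neighborhood of $L$, and attach a basic slice which makes the dividing curves meridional. By \cite{SV}, the sutured contact class of the result is identified with $\SLH(L)$, where the sign of the slice is determined by the orientation of $L$. For either sign this manifold embeds in $Y^L$, as the complement of one of the two stabilizations of the core of the surgery torus. The contact invariant of $Y^L$ is nonzero \cite{OS}, and hence so is that of any compact submanifold with convex boundary \cite{HKM2}.
\end{proof}

\section{Proof of Theorem~\ref{thm:one}}\label{sec:one}

There are four steps. In Section~\ref{sub:twist} we show that, in large genus, the boundary twist dominates every power of a nonseparating twist. In Section~\ref{sub:loops} we compute how certain twists move based loops. In Section~\ref{sub:three} we combine these facts to find three twists whose product dominates the stabilizer of a loop. In Section~\ref{sub:knot} we realize two of the three by stabilizations, so that only one surgery is needed.

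\subsection{The boundary twist}\label{sub:twist}

The commutator used below is the one behind the arbitrarily long positive factorizations of \cite{BKM,BV,DKP}. The lemma is essentially contained in that work, and we include a proof of the form we need.

\begin{lemma}\label{lem:absorb}
There is a number $g_0\ge2$ with the following property. If $S$ has connected boundary and genus at least $g_0$, then $\Delta_S\ge t_c^n$ for every nonseparating curve $c$ and every $n\geq 0$.
\end{lemma}

\begin{proof}
Let $R$ be a neighborhood of a chain $c_1,\dots,c_4$, so that $R$ has genus two and connected boundary. Write $t_i=t_{c_i}$, and let $u$ and $v$ be the boundary curves of a neighborhood of $c_1\cup c_2\cup c_3$. The curves $u,v,c_1,c_3$ are disjoint. Put $\tau=t_ut_vt_1^{-1}t_3^{-1}$. Deleting letters from the chain relation gives
\[
t_ut_v=(t_1t_2t_3)^4\ge t_1t_3t_2,
\]
so $\tau\ge t_2$.

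Both $u\cup c_1$ and $c_3\cup v$ have connected complement in $R$. There is therefore an $h\in\Mod(R)$ with $h(u)=c_3$ and $h(c_1)=v$. With $k=t_ut_1^{-1}$, we have $\tau^n=(k^nhk^{-n})h^{-1}$. By Lemma~\ref{lem:cofinal}, choose $m$ with $\Delta_R^{-m}\le h\le\Delta_R^m$. Since $\Delta_R$ is central, we obtain for all $n\ge0$
\[
t_2^n\le\tau^n=(k^nhk^{-n})h^{-1}\le\Delta_R^{2m}=(t_1t_2t_3t_4)^{20m}.
\]

Set $g_0=5m$. If $S$ has genus $g\ge g_0$, view it as a neighborhood of a chain $c_1,\dots,c_{2g}$ extending the one above. Then
\[
\Delta_S=(t_1\cdots t_{2g})^{4g+2}\ge(t_1t_2t_3t_4)^{20m}\ge t_2^n .
\]
Conjugating gives the claim for every nonseparating $c$.
\end{proof}

\subsection{Moving loops}\label{sub:loops}

Let $D$ be the upper half of the unit disk, and let $*$ be the origin. We present a surface $S$ with connected boundary by attaching bands to the semicircle in $\partial D$. The bands come in \emph{pairs}, each pair having four consecutive, interleaved feet. A radius which separates the pairs into a left and a right group cuts $S$ into two surfaces $A$ and $B$ with connected boundary. We write $S=A\bs B$, always listing the pieces from left to right.

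The group $\Mod(S)$ acts on $\pi_1(S,*)$. Paths are concatenated from left to right. The image of a path under $t_c$ is obtained by turning right at each intersection with $c$ and going once around $c$. If $z$ is the boundary loop, which leaves $*$ toward the right, then
\begin{equation}\label{eq:boundary}
\Delta_S(w)=zwz^{-1}\qquad\text{for all }w\in\pi_1(S,*).
\end{equation}

Let $x$ be an embedded loop based at $*$, and otherwise disjoint from $\partial S$. It leaves $*$ along a ray $x_0$ and returns along a ray $x_1$. We order rays from left to right, and call $x$ \emph{good} if $x_0<x_1$ and $x$ is nonseparating. By the classification of surfaces, $\Mod(S)$ acts transitively on the classes of good loops.

If $x$ is good, a neighborhood of $\partial S\cup x$ is a pair of pants. Apart from $\partial S$, it has two boundary curves, both nonseparating. The curve $x^-$ is parallel to $x$ and closes up between $x_0$ and $x_1$. The curve $x^+$ follows $x$ and then runs around $\partial S$, so it is freely homotopic to $zx$. Let $Q_x$ be the complement of the pair of pants. Homotopic embedded arcs are isotopic, so any mapping class which fixes $x\in\pi_1(S,*)$ is supported in $Q_x$.

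The first two lemmas move loops to the right by positive twists, in the spirit of Honda, Kazez and Mati\'c \cite{HKM1}.

\begin{lemma}\label{lem:linked}
Let $x$ and $u$ be good loops which meet only at $*$, with $x_0<u_0<x_1<u_1$. Let $c$ be the simple closed curve obtained from $x\cup u$ by joining $x_0$ to $u_0$ and $x_1$ to $u_1$ away from $*$. Then $c$ is nonseparating and $t_c(x)=u$.
\end{lemma}

\begin{proof}
Draw the part of $c$ which follows $x$ as a parallel copy of $x$. Seen from a point traveling along $x$, this copy begins on the right and ends on the left. So $c$ crosses $x$ exactly once, and is nonseparating. Turning right at the crossing, we run back along $x$ to $x_0$, forward along $u$, and then backward along $x$ from $x_1$ to the crossing. After that we finish along $x$. The resulting loop is homotopic to $u$.
\end{proof}

\begin{lemma}\label{lem:transport}
Let $S=A\bs B$, and let $x\subset A$ and $y\subset B$ be good loops. There are nonseparating curves $c$ and $c'$ with $t_{c'}t_c(x)=y$.
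\end{lemma}

\begin{proof}
By transitivity, there are good loops $x'\subset A$ and $y'\subset B$, meeting $x$ and $y$ only at $*$, such that
\[
x_0<x'_0<x_1<x'_1<y'_0<y_0<y'_1<y_1 .
\]
Push the midpoint of the concatenation $x'y'$ off $*$. This gives a good loop $u$ which meets $x$ and $y$ only at $*$ and satisfies
\[
x_0<u_0<x_1<y_0<u_1<y_1 .
\]
Apply Lemma~\ref{lem:linked} to $(x,u)$ to get $c$, and to $(u,y)$ to get $c'$.
\end{proof}

The next lemma shows that one twist can move a loop almost as far as the boundary twist does.

\begin{lemma}\label{lem:far}
Let $a$ and $y$ be good loops which meet only at $*$, with $a_1<y_0$. Then
\[
\Delta_S^{-1}t_{a^+}(y)=aya^{-1}.
\]
\end{lemma}

\begin{proof}
The curve $a^+$ crosses $y$ twice, once on each of the rays $y_0$ and $y_1$ near $*$. A path which leaves $*$ along either ray and turns right onto $a^+$ first runs around $z$, and then runs along $a$ from $a_0$ to $a_1$. Hence $t_{a^+}(y)=(za)y(za)^{-1}$. Now apply \eqref{eq:boundary}.
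\end{proof}

\subsection{Three twists}\label{sub:three}

\begin{proposition}\label{prop:three}
Let $S=A\bs\Sigma\bs B$, where $A$ has genus at least $g_0$. Let $x\subset A$, $a\subset\Sigma$ and $y\subset B$ be good loops, and let $c$ and $c'$ be curves with $t_{c'}t_c(x)=y$. Then
\[
t_{a^+}t_{c'}t_c\ \ge\ f
\]
for every $f\in\Mod(S)$ which fixes $x$.
\end{proposition}

\begin{proof}
Write $H=t_{a^+}t_{c'}t_c$. By Lemma~\ref{lem:far},
\[
\Delta_S^{-1}H(x)=aya^{-1}.
\]
The same lemma, applied in the surface $\Sigma\bs B$, shows that $aya^{-1}$ is the image of $y$ under a mapping class of $\Sigma\bs B$. So it is represented by a good loop in $\Sigma\bs B$. Also, $\Delta_A(x)$ is represented by a good loop in $A$. Applying Lemma~\ref{lem:transport} to the splitting $A\bs(\Sigma\bs B)$, we find a mapping class $P\ge1$ with $P\Delta_A(x)=aya^{-1}$.

Define $q$ by
\[
Hf^{-1}=\Delta_S\,P\,\Delta_A\,q .
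\]
Then $q$ fixes $x$, so it is supported in $Q_x$. This surface has genus at least two and boundary $x^+\cup x^-$. By Lemma~\ref{lem:cofinal}, $q\ge(t_{x^+}t_{x^-})^{-n}$ for some $n\geq1$.

The curve $x^+$ is nonseparating in $S$, and $x^-$ is nonseparating in $A$. By Lemma~\ref{lem:absorb}, $\Delta_S\ge t_{x^+}^n$ and $\Delta_A\ge t_{x^-}^n$. Since $x^+$ and $x^-$ are disjoint, we conclude that
\[
Hf^{-1}\ \ge\ t_{x^+}^n\,t_{x^-}^n\,(t_{x^+}t_{x^-})^{-n}=1.\qedhere
\]
\end{proof}

\subsection{Choosing the knot}\label{sub:knot}

In Proposition~\ref{prop:three}, the loop $a$ can be changed without changing $c$ or $c'$. We use this freedom to control the homotopy class of $a^+$.

\begin{lemma}\label{lem:drag}
Let $\Sigma=\Sigma_0\bs T$, where $T$ has genus one. Let $j\colon\Sigma\to U$ be a continuous map which kills $\pi_1(T,*)$. Then every element of $j_*\pi_1(\Sigma,*)$ is the image of a good loop.
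\end{lemma}

\begin{proof}
Let $a\subset T$ be a good loop, and let $b\subset T$ be a simple closed curve which crosses it once. Cut $\Sigma$ along $b$, and cap the new boundary circles with disks $D_1$ and $D_2$ to get a surface $\overline\Sigma$. Since $j(b)$ is null-homotopic, $j$ induces a map $\overline\Sigma\to U$. As $\overline\Sigma$ contains $\Sigma_0$, this map has the same image on $\pi_1$ as $j$.

The loop $a$ is cut into paths $p_1$ and $p_2^{-1}$, where $p_i$ runs from $*$ to $\partial D_i$. Drag $D_1$ around a loop $\ell$ in $\overline\Sigma-D_2$, ending with a diffeomorphism which fixes both disks pointwise. This induces a diffeomorphism $\psi$ of $\Sigma$. In $\overline\Sigma$, the path $\psi(p_1)$ is homotopic to $p_1\ell$, and $\psi(p_2)$ is homotopic to $p_2$. Since $j(a)$ is null-homotopic, the good loop $\psi(a)$ has the same image in $\pi_1(U)$ as $p_1\ell p_1^{-1}$. Every class in $\pi_1(\overline\Sigma,*)$ has this form.
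\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Choose a connected Legendrian graph in $U$ which contains $J$ and a loop in the given homotopy class. After adding edges, we may assume that its ribbon $\Sigma_0$ has connected boundary. Choose a compatible open book $(\Pi,\phi)$ for $Y$ with $\Sigma_0\subset\Pi$, as in Section~\ref{sub:contact}. Then $Y(J)$ has the open book $(\Pi,t_J\phi)$, where $t_J$ is the product of the twists about the components of $J$.

\medskip
\noindent{\bf The stabilized open book.}
Form the surface
\[
S=A\bs\Sigma_0\bs T\bs B,
\]
where $A$ has genus $g_0$, and $T$ and $B$ have genus one. Put $\Sigma=\Sigma_0\bs T$. Let $x$ and $x'$ be the good loops along the first and second band of a pair in $A$. Let $y'$ and $y$ be those along the first and second band of $B$. With these choices, the proof of Lemma~\ref{lem:transport} gives curves $c$ and $c'$ with $t_{c'}t_c(x)=y$. The curve $c$ runs once over each of the bands $x,x',y'$, the curve $c'$ runs once over each of $x',y',y$, and they use no other bands.

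Let $F$ be the union of $D$ with the bands of $A$, $T$ and $B$. The feet of the remaining bands are consecutive, so $S$ is a boundary connected sum of $\Sigma_0$ and $F$. Close up the core of each band of $F$ by an arc in $D$. Let $\Psi$ be the product, in any order, of the twists about these curves, omitting the bands $x$ and $y$. The two open books
\[
(F,\ t_{c'}t_c\Psi)\qquad\text{and}\qquad(F,\ t_{y^-}t_{x^-}\Psi)
\]
both arise from the disk by positive stabilizations, with the bands $x$ and $y$ added last. So both support the standard 3-sphere.

Let $\Pi'$ be the boundary connected sum of $\Pi$ and $F$, taken along an arc of $\partial\Pi\cap\partial\Sigma_0$. It contains $S$. By the preceding paragraph,
\begin{equation}\label{eq:books}
\begin{aligned}
&(\Pi',\ t_{c'}t_c\Psi\phi)&&\text{supports }Y,\\
&(\Pi',\ f\Psi\phi)&&\text{supports }Y(J),\quad\text{where }f=t_{y^-}t_{x^-}t_J.
\end{aligned}
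\end{equation}
Here we used that $t_J$ commutes with $\Psi$. The first open book comes from $(\Pi,\phi)$ by a connected sum with the standard sphere, which takes place in a ball in $U$. Thus we may take $S$ to be the ribbon of a Legendrian graph in $U$, with $F$ lying in that ball.

\medskip
\noindent{\bf The knot.}
The inclusion $S\to U$ kills $\pi_1(F,*)$. Hence $\pi_1(S,*)$ and $\pi_1(\Sigma,*)$ have the same image in $\pi_1(U,*)$. This image contains the class of $z$, and an element $\gamma$ of the given free homotopy class. By Lemma~\ref{lem:drag}, there is a good loop $a\subset\Sigma$ which represents $z^{-1}\gamma$ in $U$. The curve $a^+$ is nonseparating and is freely homotopic to $za$. So its Legendrian realization $K\subset U$ lies in the given class.

\medskip
\noindent{\bf The surgery.}
The manifold $Y(K)$ has the open book $(\Pi',\,t_{a^+}t_{c'}t_c\Psi\phi)$. The curves $x^-$ and $y^-$ and the link $J$ are all disjoint from $x$, so $t_{x^-}^nf$ fixes $x$ for every $n\ge 0$. By Proposition~\ref{prop:three},
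\[
t_{a^+}t_{c'}t_c\Psi\phi\ \ge\ t_{x^-}^n\cdot f\Psi\phi .
\]
The monodromy of $Y(K)$ is therefore obtained from the monodromy of $Y(J)$ in \eqref{eq:books} by composing with at least $n$ right-handed twists about nonseparating curves. Realizing these curves on successive pages gives the required Legendrian link.
\end{proof}

\section{The cobordisms}\label{sec:cobordisms}

We begin by converting the single surgery into a Mazur cobordism. Attach a Weinstein 1-handle to $Y\times[0,1]$, with both feet in a small ball. The new convex end is $Y\#(S^1\times S^2)$. Let $\sigma$ be a circle which runs once over the handle and closes up in the ball.

\begin{lemma}\label{lem:mazur}
If a Weinstein 2-handle is then attached along a Legendrian knot freely homotopic to $\sigma$, the result is a Mazur cobordism.
\end{lemma}

\begin{proof}
Relative to $Y$, the cobordism $X$ has the homotopy type of $Y\vee S^1$ with a 2-cell attached along $S^1$. This proves (2).

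For (3) we follow Mazur \cite{Ma}. The product $X\times[0,1]$ is built from a collar on $Y\times[0,1]$ by attaching a 5-dimensional 1-handle and 2-handle. Homotopic circles in a 4-manifold are isotopic, so these handles cancel. The part of the boundary complementary to $Y\times[0,1]$, which is $X\cup_{Y'}-X$, is thus diffeomorphic to $Y\times[0,1]$.
\end{proof}

\begin{proposition}\label{prop:cob}
Let $J$ be a Legendrian link in a nonempty connected open set $U\subset Y$, and suppose that $Y(J)$ is Stein fillable. Then there is a Mazur cobordism from $Y$, with handles attached away from $Y-U$, whose convex end has Stein fillings of arbitrarily large Euler characteristic.
\end{proposition}

\begin{proof}
Attach the 1-handle in a ball in $U-J$. Apply Theorem~\ref{thm:one} to $J\subset U\#(S^1\times S^2)$ and the class of $\sigma$, and attach a 2-handle along the resulting knot $K$. Lemma~\ref{lem:mazur} shows that this is a Mazur cobordism. Its convex end is obtained from the Stein fillable manifold $Y(J)\#(S^1\times S^2)$ by Legendrian surgery on links with arbitrarily many components. Attaching the corresponding 2-handles to one fixed filling gives the desired fillings.
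\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemma~\ref{lem:EH} and Proposition~\ref{prop:cob}, with $U=Y$.
\end{proof}

In the remaining proofs we push Legendrian links out of surgery tori. To do this, first perturb the link off the Legendrian cores. Then apply the contact dilation of the standard neighborhoods, cut off just outside the tori.

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
If (2) holds, then $N$ embeds in the convex end, which gives (1). Conversely, suppose that $N$ embeds in a Stein fillable manifold $Y_1$. We may assume that $N$ is nonempty. By Proposition~\ref{prop:cob}, it is enough to find a Legendrian link $J\subset Y-N$ with $Y(J)$ Stein fillable.

The manifold $Y_1$ is obtained from $N$ by attaching contact handles in order of increasing index; see \cite{HKM2,Oz}. Let $N_1$ be the union of $N$ with the 0- and 1-handles. Let $N_2$ also include the 2-handles, so that $N_2$ is the complement of some standard balls in $Y_1$. The 0-handles are Darboux balls, and the 1-handles are neighborhoods of Legendrian arcs. Since $Y-N$ is connected, the inclusion of $N$ extends to a contact embedding of $N_1$ in $Y$.

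Each 2-handle is attached along a curve in $\partial N_1$ which meets the dividing set twice. Legendrian realize these curves, and push them slightly into $Y-N_1$ to get a link $\Lambda$. As Baldwin and Sivek observe \cite{BS}, contact $(+1)$-surgery on such a curve in a collar of the boundary amounts to attaching the contact 2-handle, followed by a contact 1-handle. So the embedding of $N_1$ extends to an embedding of $N_2$ in $Y^\Lambda$.

Cap off the boundary spheres of $Y^\Lambda-\operatorname{int}N_2$ with standard balls. This gives a closed, possibly disconnected contact manifold $Y_2$, and $Y^\Lambda$ is obtained from $Y_1\sqcup Y_2$ by attaching Weinstein 1-handles. By Lemma~\ref{lem:EH}, there is a Legendrian link $J\subset Y_2$, missing the balls, such that every component of $Y_2(J)$ is Stein fillable. Then $Y^\Lambda(J)$ is Stein fillable.

Finally, push $J$ out of the surgery tori of $\Lambda$ by an isotopy supported away from $N$. It becomes a link in $Y-(N\cup\Lambda)$, and $Y^\Lambda(J)=Y(J)^\Lambda$. So $Y(J)$ is a Legendrian surgery on a Stein fillable manifold, and is itself Stein fillable.
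\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:links}]
Let $U$ be the complement of a standard neighborhood of $L$. It is a connected open subset of both $Y$ and $Y^L$. By Lemma~\ref{lem:EH}, there is a Legendrian link $J\subset Y^L$ with $Y^L(J)$ Stein fillable, and we may push $J$ into $U$.

Apply the construction of Proposition~\ref{prop:cob} to $J\subset U\subset Y^L$. It produces a 1-handle attached in $U$, and a knot $K$ which is homotopic to $\sigma$ within $U\#(S^1\times S^2)$. Attach the same two handles to $Y\times[0,1]$. By Lemma~\ref{lem:mazur}, this gives a Mazur cobordism $X$ from $Y$ to a manifold $Y'$ containing a copy $L'$ of $L$.

By construction, $(Y')^{L'}$ has Stein fillings of arbitrarily large Euler characteristic. Attach 2-handles to these along the cores of the surgery tori. We obtain Stein fillings of $Y'$, again arbitrarily large, in which the cocores are disjoint Lagrangian disks bounded by $L'$.

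If $L$ is a null-homologous knot, then $L'$ is null-homologous in $X$. Since $X$ is a homology cobordism, $L'$ is null-homologous in $Y'$. Lemma~\ref{lem:LOSS} now gives $\SLH(L')\neq0$.
\end{proof}

\end{document}
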